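# The strong comparison principle for the fractional $p$-Laplacian: the full range, a sharp threshold, and symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the strong comparison principle for $(-\Delta_p)^su=f(x,u)$ for all $1<p<\infty$ and $0<s<1$. The nonlinearity need only be continuous, and the weak sub- and supersolution need only be locally bounded. For the bare inequality $(-\Delta_p)^su\le(-\Delta_p)^sv$, the principle holds in every dimension if and only if $sp\le2$. We also prove Gidas–Ni–Nirenberg symmetry for bounded weak solutions in arbitrary bounded Steiner symmetric open sets. This covers Lipschitz $f$ when $s>\frac12-\frac1p$, and merely continuous $f$ when $s>1-1/\max\{p,2\}$.

## 1. Introduction

Throughout, $n\ge1$, $0<s<1$, $1<p<\infty$, and $\Omega\subset\mathbb R^n$ is open. We write
$$J(t)=|t|^{p-2}t,\quad K(z)=|z|^{-n-sp},\quad d\nu=K(x-y)\,dx\,dy,\quad \delta u=u(x)-u(y),\quad P=\max\{p,2\}.$$
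The operator $A=(-\Delta_p)^s$ is defined by
$$\langle Au,\phi\rangle=\tfrac12\iint J(\delta u)\,\delta\phi\,d\nu .$$

Let $X(\Omega)$ be the space of functions in $W^{s,p}(\mathbb R^n)$ that vanish a.e. outside $\Omega$. Let $\mathcal W(\Omega)$ be the class of measurable $u:\mathbb R^n\to\mathbb R$ with
$$u\in W^{s,p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega),\qquad \int|u(y)|^{p-1}(1+|y|)^{-n-sp}dy<\infty .$$
Differential inequalities are tested with nonnegative $\phi\in C_c^\infty(\Omega)$. Our right-hand sides are locally bounded, so by mollification we may use any nonnegative $\phi\in W^{s,p}(\mathbb R^n)$ with compact support in $\Omega$. A *modulus* is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$.

For $u\le v$ a.e. in $\mathbb R^n$, the strong comparison principle is the following alternative.

**(SC)** *Either $u=v$ a.e. in $\mathbb R^n$, or $\operatorname{ess\,inf}_{\Omega'}(v-u)>0$ for every open $\Omega'\Subset\Omega$.*

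### Previous results

*Strong comparison.*

- Jarohs [J] treats $Au+a(x)J(u)=g$. He assumes that $\frac1{1-s}<p\le2$, or that $p\ge2$ and one function is $C^\alpha$ with $\alpha(p-2)>sp-1$. Both cases force $sp<p-1$.
- Iannizzotto, Mosconi and Papageorgiou [IMP] treat $f=f(u)\in C\cap BV_{\rm loc}$ for general $p$. The functions are positive and continuous, and the subsolution must vanish outside $\Omega$.
- Biswas, Roy and Sen [BRS, Theorem 3.8] treat $Au=f(x,u)$ for $p>2$ in two cases. In the first, $sp<p-1$ and $u,v\in C_{\rm loc}^{sp/(p-1)+\epsilon}$. In the second, $sp>p-2$, $f$ is locally Lipschitz in $u$, $v$ is locally Lipschitz, $u\in C^1$, and $\{\nabla u=0\}\Subset\Omega$.
- Li and Wang [LW] cover all $s,p$ for continuous sub- and supersolutions of the homogeneous equation $Au=0$. Under the bare inequality $Au\le Av$, they show that either $u=v$ or $u<v$ *almost everywhere* in $\Omega$.

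*Symmetry for the Dirichlet problem.* The case $p=2$ with Lipschitz $f$ is treated by Jarohs and Weth [JW]. Chen and Li [CL] consider $C^{1,1}_{\rm loc}$ solutions. Weak solutions with $p<2$ are treated by Xu and Yang [XY] and, for $\frac1{1-s}<p<2$, by Ye and Zhang [YZ]. To my knowledge, these moving-plane arguments all use a Lipschitz condition on $f$.

For $p>2$, the best result I know is [BRS, Theorem 5.1]. It requires a strictly convex $C^{1,1}$ domain, a locally Lipschitz $f$ with $f(0)\ge0$, and a positive solution that is $C^1$ off the plane of symmetry. This regularity is known for $s>1-\frac2p$ [BRS, Theorem 5.3].

### New results

**Theorem 1.** *Let $f:\Omega\times\mathbb R\to\mathbb R$ be continuous. More generally, let $f$ be Borel and locally bounded, and suppose that on each compact set $f(x,a)-f(x,b)\le\omega(b-a)$ for $a\le b$, with some modulus $\omega$. If $u,v\in\mathcal W(\Omega)$, $u\le v$ a.e. in $\mathbb R^n$, and*
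$$Au\le f(x,u),\qquad Av\ge f(x,v)\qquad\text{in }\Omega,$$
*then (SC) holds.*

This removes from [BRS, Theorem 3.8] the restrictions on $s$ and $p$, the smoothness of $u,v,f$, and the condition on the critical set. It extends [LW, Theorems 1.1 and 1.3] to equations with a reaction term and to discontinuous $u,v$.

If only the difference $Au-Av$ is controlled, a threshold appears. For $sp>2$ put
$$\alpha_*=\frac{sp-2}{p-2}\in(0,s).$$

**Theorem 2.**

*(a) Let $u,v\in\mathcal W(\Omega)$, $u\le v$ a.e. in $\mathbb R^n$, and $Au-Av\le\omega(v-u)$ in $\Omega$ for a modulus $\omega$. If $sp\le2$, then (SC) holds. If $sp>2$, it holds provided one of $u,v$ is in $C^{\alpha_*}_{\rm loc}(\Omega)$.*

*(b) Let $sp>2$ and $0<\alpha<\alpha_*$. For all large $n$ there are bounded continuous $u,v\in W^{s,p}_{\rm loc}(\mathbb R^n)$ with $u\in C^\alpha(\mathbb R^n)$ and*
$$u\le v\ \text{ in }\mathbb R^n,\qquad Au=Av\ \text{ in }B_1,\qquad u(0)=v(0),\qquad u\not\equiv v .$$

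Thus both $sp=2$ and $\alpha_*$ are optimal among conditions that do not depend on the dimension.

Call $\Omega$ *Steiner symmetric* if $(x_1,x')\in\Omega$ and $|y_1|\le|x_1|$ imply $(y_1,x')\in\Omega$.

**Theorem 3.** *Let $\Omega$ be bounded, open and Steiner symmetric, and let $f:[0,\infty)\to\mathbb R$ be continuous. Let $u\in X(\Omega)\cap L^\infty$, $u\ge0$, $u\not\equiv0$, satisfy $\langle Au,\phi\rangle=\int f(u)\phi$ for all $\phi\in X(\Omega)$. Let $\beta\in[0,1]$ and $L$ be such that*
$$f(b)-f(a)\le L(b-a)^\beta\qquad(0\le a<b\le\|u\|_\infty).$$
*Assume one of the following.*

*(a) $\ s\min\{p,1+\beta\}>1-\dfrac{1+\beta}{P}$.*

*(b) $\ p>2$, $\beta=1$, $\Omega$ is Lipschitz, $u\in C^s(\mathbb R^n)$, $u\ge c\operatorname{dist}(\cdot,\Omega^c)^s$ with $c>0$, and $u\in C^\alpha_{\rm loc}(\Omega\setminus\{x_1=0\})$ for some $\alpha>\frac12$.*

*Then $u>0$ in $\Omega$, $u$ is even in $x_1$, and $u$ is strictly decreasing in $|x_1|$ within $\Omega$.*

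Case (a) needs no regularity of $u$ or $\partial\Omega$ and no sign condition on $f$. In a ball it shows that $u$ is radial and strictly decreasing.

- For Lipschitz $f$, (a) reads $s>\frac12-\frac1p$. This halves the bound $1-\frac2p$ above. It includes every $p$ when $s\ge\frac12$, and every $s$ when $p\le2$.
- For $\beta=0$, (a) allows *every continuous* $f$ when $s>1-\frac1P$.

Case (b) contains [BRS, Theorem 5.1]. In that setting the lower bound on $u$ is [BRS, Lemma 5.4]. The global $C^s$ bound follows from $u\le C\operatorname{dist}(\cdot,\Omega^c)^s$ [IMS, Theorem 4.4] and the scaled interior estimate of [BLS].

Two questions are not settled here. For Lipschitz $f$ and $s\le\frac12-\frac1p$, I obtain symmetry only under the extra hypotheses (b). Also, Theorem 2(b) does not identify the least dimension in which (SC) fails.

### Methods

That distant values of $v-u$ act as a positive source is the idea behind the barriers in [J, IMP]. De Giorgi iteration on $v-u$, following [DKP], is used in [BRS]. Here we keep the source inside the iteration. It gives a second recursive inequality whose small factor cancels the degeneracy of the usual one.

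For symmetry we use continuous Steiner symmetrization, following Brock [Br]. Strict decay of nonlocal energies under such flows goes back to [CHVY, DV]. We combine a one-sided flow with a one-sided version of the difference-quotient iteration of [BL]. The resulting estimate holds up to an arbitrary boundary.

## 2. Tools

We use the following known facts.

**Interior regularity** ([BLS, Theorem 1.4] for $p\ge2$, [GL, Theorem 1.2] for $p<2$). If $u\in\mathcal W(\Omega)$ and $Au\in L^\infty_{\rm loc}(\Omega)$, then $u\in C^\alpha_{\rm loc}(\Omega)$ for every $\alpha<\min\{1,\frac{sp}{p-1}\}$. In particular, $u\in C^s_{\rm loc}(\Omega)$.

**Embeddings** [DPV]. The Sobolev inequality for $W^{sp/P,P}$ gives $\kappa>1$ such that, on a ball $B$,
$$\|\psi\|_{L^{\kappa P}(B)}^P\le C\iint_{B\times B}|\delta\psi|^Pd\nu+C\int_B|\psi|^P.\tag{2.1}$$
For $\psi$ vanishing outside a fixed bounded set, $\|\psi\|^P_{\kappa P}\le C\iint|\delta\psi|^Pd\nu$. If $sp>2$, Morrey's inequality $[\psi]_{C^{s-2/p}(Q)}\le C[\psi]_{W^{s,p}(Q)}$ holds on squares $Q\subset\mathbb R^2$, with $C$ independent of $Q$.

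**Elementary inequalities.** With constants depending only on $p$,
$$\frac{J(b)-J(a)}{b-a}\asymp(|a|+|b|)^{p-2},\qquad 
\mathsf b(a,\xi):=|a+\xi|^p-|a|^p-pJ(a)\xi\asymp(|a|+|\xi|)^{p-2}\xi^2.\tag{2.2}$$

**Lemma 4.** *Let $U,V,\zeta$ be real functions with $0\le\zeta\le1$, let $\ell\ge0$, and put*
$$\varphi=(U-V+\ell)_+,\qquad D=J(\delta U)-J(\delta V).$$
*Then*
$$D\,\delta\varphi\ge c(|\delta U|+|\delta V|)^{p-2}|\delta\varphi|^2\ge c'|\delta\varphi|^P,\tag{2.3}$$
*where for $p<2$ the constant $c'$ depends on a bound for $|\delta U|+|\delta V|$. If $W$ is either of $U,V$ and $\varphi(x)\ge\varphi(y)$, then*
$$D\,\delta(\varphi\zeta^P)\ge\tfrac12\zeta(x)^PD\,\delta\varphi-C\mathbf 1_{\{\varphi(y)\zeta(y)>0\}}\Big[\varphi(x)^p|\delta\zeta|^p+\mathbf 1_{p>2}|\delta W|^{p-2}\varphi(x)^2|\delta\zeta|^2\Big].\tag{2.4}$$

*Proof.* We may assume $\varphi(x)\ge\varphi(y)$ and $\varphi(x)>0$. Then $\delta U-\delta V\ge\delta\varphi\ge0$. Hence $D\ge0$, and (2.2) gives (2.3). Next,
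$$D\,\delta(\varphi\zeta^P)=\zeta(x)^PD\,\delta\varphi-D\varphi(y)\big(\zeta(y)^P-\zeta(x)^P\big).$$
This proves (2.4) if $\varphi(y)\zeta(y)=0$. Otherwise $\delta U-\delta V=\delta\varphi\le\varphi(x)$, and the subtracted term is at most
$$CD\varphi(x)\zeta(x)^{P-1}|\delta\zeta|+CD\varphi(x)|\delta\zeta|^P.\tag{2.5}$$

If $p\le2$, then $D\le C(\delta\varphi)^{p-1}$, so $D^{p'}\le CD\,\delta\varphi$ with $p'=\frac p{p-1}\ge2$. Apply Young's inequality with exponents $(p',p)$ to the first term of (2.5), and use $\zeta^{p'}\le\zeta^2$.

If $p>2$, then $D\asymp|\delta W|^{p-2}\delta\varphi+(\delta\varphi)^{p-1}$. Apply Young's inequality with exponents $(2,2)$ and $(p',p)$ to the two resulting parts of the first term, and use $\zeta^{2p-2}\le\zeta^p$.

In both cases the first term is at most $\frac12\zeta(x)^PD\,\delta\varphi$ plus a multiple of the bracket in (2.4). The second term is at most a multiple of that bracket, because $\delta\varphi\le\varphi(x)$ and $|\delta\zeta|\le1$. ∎

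## 3. Strong comparison

**Proposition 5.** *Let $u,v\in\mathcal W(\Omega)$, and let $B\Subset\Omega$ be a ball centred at $x_0$. Suppose that $u\le v$ and $Au-Av\le\omega(v-u)$ in $B$, and that*
$$\int_{B^c}\big[J(h-u(y))-J(h-v(y))\big]K(x_0-y)\,dy>0\quad\text{whenever }|h|\le\|u\|_{L^\infty(B)}.\tag{3.1}$$
*If $sp>2$, suppose also that one of $u,v$ is in $C^{\alpha_*}(B)$. Then $v-u$ is bounded below by a positive constant a.e. near $x_0$.*

*Proof.* Put $w=v-u$, $D=J(\delta u)-J(\delta v)$ and $p_0=\min\{p,2\}$. All balls are centred at $x_0$.

*Step 1: the tail is a source.* By dominated convergence,
$$H(x,h,\ell)=\int_{B^c}\big[J(h-u(y))-J(h+\ell-v(y))\big]K(x-y)\,dy$$
is continuous on $B\times\mathbb R^2$. By (3.1) and compactness, there are $B_r\Subset B$ and $c_0,\ell_0\in(0,1)$ such that
$$H(x,h,\ell)\ge c_0+\omega(\ell)\qquad\text{for }x\in B_r,\ |h|\le\|u\|_{L^\infty(B)},\ 0<\ell\le\ell_0 .$$

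Test the inequality with $\phi=\varphi\zeta^P$, where $\varphi=(\ell-w)_+$ and $\zeta$ is a Lipschitz cutoff supported in $B_r$. Where $\phi(x)>0$, we have $v(x)<u(x)+\ell$. At such points $\int_{B^c}DK(x-y)\,dy\ge H(x,u(x),\ell)$ and $\omega(w(x))\le\omega(\ell)$. Hence
$$\tfrac12\iint_{B\times B}D\,\delta\phi\,d\nu+c_0\int\phi\le0 .$$
The integrand $D\,\delta\phi$ is symmetric in $x,y$, so Lemma 4 gives
$$\iint_{\{\zeta=1\}^2}|\delta\varphi|^Pd\nu+\int\varphi\zeta^P\le C\ell^{p_0}(1+\|\nabla\zeta\|_\infty)^P\int_{\{\varphi\zeta>0\}}g,\tag{3.2}$$
where
$$g(y)=1+\mathbf 1_{p>2}\int_B|\delta W|^{p-2}|x-y|^2K(x-y)\,dx .$$
If $sp>2$, we take $W$ to be whichever of $u,v$ is in $C^{\alpha_*}(B)$. Otherwise we take $W=u$.

*Step 2: $g\in L^m(B)$ for every $m<\infty$.* Let $p>2$. The integrand defining $g$ is at most $C|x-y|^{-n}$. This follows from boundedness if $sp\le2$, and from $\alpha_*(p-2)=sp-2$ otherwise.

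The function $G(y)=\int_B|\delta W|^pK(x-y)\,dx$ is in $L^1(B)$. Splitting at $|x-y|=\rho<1$ and using Hölder's inequality on the inner part gives
$$g\le C\big(1+G^{1-2/p}\rho^{2(1-s)}+\log(1/\rho)\big).$$
The choice $\rho=(2+G)^{-1/(1-s)}$ yields $g\le C\log(2+G)$, which proves the claim. Consequently $\int_Eg\le C_\vartheta|E|^\vartheta$ for every $\vartheta\in(0,1)$ and every measurable $E\subset B$.

*Step 3: two recursive inequalities.* Put
$$\ell_j=\tfrac\ell2(1+2^{-j}),\qquad r_j=\tfrac r2(1+2^{-j}),\qquad a_j=|B_{r_j}\cap\{w<\ell_j\}|.$$
Apply (3.2) at level $\ell_j$, with $\zeta=1$ on $B_{r_{j+1}}$, $\zeta$ supported in $B_{r_j}$, and $|\nabla\zeta|\le C2^j$. The right side is at most $C^{j+1}\ell^{p_0}a_j^\vartheta$. Moreover $\varphi\ge2^{-j-2}\ell$ on $\{w<\ell_{j+1}\}$.

The second term on the left of (3.2) therefore gives
$$a_{j+1}\le C^{j+1}\ell^{p_0-1}a_j^\vartheta.\tag{3.3}$$
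The first term, together with (2.1) on $B_{r_{j+1}}$, gives
$$a_{j+1}^{1/\kappa}\le C^{j+1}\ell^{p_0-P}a_j^\vartheta.\tag{3.4}$$
Here $C$ depends on $\vartheta$ but not on $j$ or $\ell$.

Let $m=(P-p_0)/(p_0-1)\ge0$, and multiply (3.4) by the $m$-th power of (3.3). The powers of $\ell$ cancel:
$$a_{j+1}^{m+1/\kappa}\le C^{j+1}a_j^{\vartheta(m+1)}.$$
Fix $\vartheta<1$ with $\vartheta(m+1)>m+1/\kappa$. Then $a_{j+1}\le C^{j+1}a_j^{1+\epsilon}$, with $C$ and $\epsilon>0$ independent of $\ell$.

By the standard iteration lemma, $a_j\to0$ if $a_1$ is below a threshold depending only on $C$ and $\epsilon$. By (3.3), $a_1\le C\ell^{p_0-1}$, so this holds for small $\ell$. Thus $w\ge\ell/2$ a.e. in $B_{r/2}$. ∎

**Proof of Theorem 2(a).** Suppose $u<v$ on a set of positive measure, and let $x_0\in\Omega$. If $B$ is a sufficiently small ball about $x_0$, then $u<v$ on a subset of $B^c$ of positive measure. Since $J$ is strictly increasing, (3.1) holds. Proposition 5 and a finite covering give (SC). ∎

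**Proof of Theorem 1.** If $sp\le2$, apply Theorem 2(a) on each $\Omega'\Subset\Omega$.

Let $sp>2$, so that $p>2$, and suppose $u\not\equiv v$. Given $x_0\in\Omega$, choose a ball $B\Subset\Omega$ about $x_0$ such that $u\not\equiv v$ in $B^c$. With $f_0=f(\cdot,u)$, we have
$$Au\le f_0\le Av+\omega(v-u)\qquad\text{near }\overline B .$$
Truncating $\omega$ and passing to its concave majorant, we may assume that it is bounded, continuous and concave. Set $\omega=0$ on $(-\infty,0]$.

On $X(B)$ consider the functional
$$\eta\mapsto\frac1{2p}\iint\mathsf b(\delta u,\delta\eta)\,d\nu+\langle Au,\eta\rangle+\int_B\Big(\int_0^{\eta(x)}\omega(\tau)\,d\tau-f_0\eta\Big)dx .$$
It is continuous and convex, and it is coercive by (2.2). If $\eta$ is a minimizer, then $z=u+\eta$ satisfies $Az+\omega(z-u)=f_0$ against all test functions in $X(B)$. Therefore
$$Au-Az\le\omega(z-u),\qquad Az-Av\le\omega(v-u)-\omega(z-u).$$
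Test the first inequality with $(u-z)_+$ and the second with $(z-v)_+$. Both functions lie in $X(B)$, and both resulting right sides are nonpositive. By (2.3), $u\le z\le v$.

Now $z\in\mathcal W(B)$ and $Az$ is bounded, so $z\in C^s_{\rm loc}(B)\subset C^{\alpha_*}_{\rm loc}(B)$. Since $\omega$ is subadditive, $Az-Av\le\omega(v-z)$ in $B$. Also $z=u\not\equiv v$ in $B^c$. Theorem 2(a) gives $v-u\ge v-z\ge c>0$ a.e. near $x_0$. ∎

For reflections we write $\Sigma_\lambda=\{x_1<\lambda\}$, $x^\lambda=(2\lambda-x_1,x')$ and $u_\lambda(x)=u(x^\lambda)$. The next result extends [BRS, Theorem 4.4] to all $s,p$ and to critical points of $u$.

**Corollary 6.** *Let $f$ be continuous, and let $u\in\mathcal W(\Omega)$ solve $Au=f(u)$ in $\Omega$. Suppose $u_\lambda\ge u$ a.e. in $\Sigma_\lambda$ and $u_\lambda\not\equiv u$. Then $u(x_0^\lambda)>u(x_0)$ whenever $x_0\in\Sigma_\lambda$ and $x_0,x_0^\lambda\in\Omega$.*

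*Proof.* Near $x_0$, both $u$ and $v=u_\lambda$ are $C^s$ solutions. By Proposition 5 it suffices to check (3.1) for a small ball $B=B_R(x_0)$.

The function $\Theta_h=J(h-u)-J(h-v)$ is odd under the reflection and nonnegative in $\Sigma_\lambda$. So the integral in (3.1) equals
$$\int_{\Sigma_\lambda\setminus B}\Theta_h(y)\big[K(x_0-y)-K(x_0-y^\lambda)\big]dy-\int_B\Theta_h(y)K(x_0-y^\lambda)\,dy .$$
The first term is continuous in $h$, is positive for small $R$, and increases as $R$ decreases. The second is $O(R^n)$, uniformly for bounded $h$. Hence (3.1) holds for small $R$. ∎

## 4. The counterexample: proof of Theorem 2(b)

We make $u$ oscillate rapidly on cylindrical shells that accumulate on a line. The equation for $v-u$ is then highly conductive along the shells, which carry the value $0$ in from outside the domain.

Put $\sigma=sp-2-\alpha(p-2)>0$ and $\gamma=s-\frac2p>0$. Fix $k\ge3$ with $k\sigma\ge2p+4/\gamma$, and then any $n>kp+1$. Constants below do not depend on $j$.

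*Step 1: construction.* Write $\rho=|x'|$, and let $\Omega=\{|x_1|<1,\ \rho<1\}\supset B_1$. For $j\ge3$ let $r_j=2^{-j}$, and define gaps and shells by
$$G_j=\{|\rho-r_j|<r_j^2\},\qquad S_j=\{a_j\le\rho\le b_j\},\qquad a_j=r_{j+1}+r_{j+1}^2,\quad b_j=r_j-r_j^2 .$$
Then $b_j-a_j\ge r_j/4$. Choose $\varepsilon_j\in[r_j^k/2,r_j^k]$ with $b_j-a_j\in2\pi\varepsilon_j\mathbb N$, and set
$$u=\varepsilon_j^\alpha\sin\frac{\rho-a_j}{\varepsilon_j}\ \text{ on }S_j,\qquad u=0\ \text{ elsewhere}.$$
Then $u$ is bounded and belongs to $C^\alpha(\mathbb R^n)$. Since $|\nabla u|\le2r_j^{-k}$ on $S_j$ and $\sum_j r_j^{n-1-kp}<\infty$, we also have $u\in W^{1,p}_{\rm loc}(\mathbb R^n)$.

Let $w_0=w_0(\rho)$ be smooth, with $0\le w_0\le1$, $w_0=0$ for $\rho\le2$, and $w_0=1$ for $\rho\ge3$. Let $w$ minimize
$$\mathcal B(w)=\iint_{\mathbb R^{2n}\setminus(\Omega^c)^2}\mathsf b(\delta u,\delta w)\,d\nu$$
over $w_0+X(\Omega)$. Here $\mathsf b(a,\xi)\asymp|a|^{p-2}\xi^2+|\xi|^p$, so the functional is finite, coercive and strictly convex.

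By uniqueness, $w=\bar w(x_1,\rho)$ for a function $\bar w$ of two variables. By truncation, $0\le w\le1$. The Euler–Lagrange equation says that $v=u+w$ satisfies $\langle Av-Au,\phi\rangle=0$ for all $\phi\in X(\Omega)$. Clearly $v\ge u$ and $v\not\equiv u$.

It remains to prove that $w$ is continuous for $\rho>0$ and tends to $0$ uniformly as $\rho\to0$.

*Step 2: energy in a shell.* We claim that
$$\iint_{S_j\times S_j}\big(|\delta u|^{p-2}|\delta w|^2+|\delta w|^p\big)d\nu\le Cr_j^{n-1-2p}.\tag{4.1}$$
Let $\eta(\rho)$ equal $0$ for $\rho\le r_j-r_j^2/2$, equal $1$ for $\rho\ge r_j+r_j^2/2$, and be linear in between. Since $u=0$ on $G_j$, the differences $\delta u$ and $\delta\eta$ can both be nonzero only if $|x-y|\ge r_j^2/2$. Hence
$$\mathsf b(\delta u,\delta\eta)\le C\min\{1,|x-y|/r_j^2\}^p .$$
Moreover, $\delta\eta\ne0$ requires one of the points, say $x$, to lie in $\{\rho<2r_j\}$. The pairs with $|x_1|<2$ contribute at most $Cr_j^{n-1-2sp}$ to $\mathcal B(\eta)$. Those with $|x_1|\ge2$ and $y\in\Omega$ contribute at most $Cr_j^{n-1}$. So $\mathcal B(\eta)\le Cr_j^{n-1-2p}$.

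The function $\tilde w=\min\{w,\eta\}$ is a competitor, and $\delta\tilde w$ lies between $\delta w$ and $\delta\eta$. Since $\mathsf b(a,\cdot)$ is convex and nonnegative,
$$\mathsf b(\delta u,\delta\tilde w)\le\mathsf b(\delta u,\delta w)+\mathsf b(\delta u,\delta\eta).$$
The left side vanishes on $S_j\times S_j$. Also $w=0$ on $S_j\setminus\Omega$. Therefore $\mathcal B(w)\le\mathcal B(\tilde w)$ gives $\iint_{S_j\times S_j}\mathsf b(\delta u,\delta w)\,d\nu\le\mathcal B(\eta)$, which proves (4.1).

*Step 3: $w$ is small in $L^2(S_j)$.* Write $\varepsilon=\varepsilon_j$. For each $x\in S_j$ there is a ball of radius $\varepsilon$ in $S_j\cap B_{C\varepsilon}(x)$ on which $|u(y)-u(x)|\ge\varepsilon^\alpha/2$. Average the inequality
$$|w(x+\varepsilon e_1)-w(x)|^2\le2|w(x+\varepsilon e_1)-w(y)|^2+2|w(x)-w(y)|^2$$
over $y$ in this ball, and integrate in $x$. Since $u(x+\varepsilon e_1)=u(x)$, (4.1) yields
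$$\int_{S_j}|w(x+\varepsilon e_1)-w(x)|^2dx\le C\varepsilon^{sp-\alpha(p-2)}r_j^{n-1-2p}.$$
On $S_j$ we have $w=0$ for $|x_1|\ge1$. Telescoping over $\lceil2/\varepsilon\rceil$ steps gives $\int_{S_j}w^2\le C\varepsilon^\sigma r_j^{n-1-2p}$. By the choice of $k$,
$$\int_{\mathbb R}\int_{a_j}^{b_j}\bar w^2\,d\rho\,dx_1\le Cr_j^{k\sigma+1-2p}\le Cr_j^{1+4/\gamma}.\tag{4.2}$$

*Step 4: $w$ is uniformly small on $S_j$.* Take two points of the $(x_1,\rho)$ half-plane whose second coordinates are comparable to $r$, at distance $d\le Cr$ from each other. The integral of $K$ over the two corresponding $(n-2)$-spheres is at least $cr^{n-2}d^{-2-sp}$, as one sees by keeping only pairs at distance at most $2d$.

It follows that $\bar w\in W^{s,p}_{\rm loc}(\mathbb R\times(0,\infty))$. By Morrey's inequality, $w$ is continuous off the axis. By (4.1), on each square $Q$ of side $b_j-a_j$ in $\mathbb R\times[a_j,b_j]$,
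$$[\bar w]_{C^\gamma(Q)}\le C\big(r_j^{2-n}r_j^{n-1-2p}\big)^{1/p}\le Cr_j^{-2}.$$
Let $m_j=\max_{S_j}w\le1$. Then $\bar w\ge m_j/2$ on a subset of the strip of area at least $c(m_jr_j^2)^{2/\gamma}$. By (4.2), $m_j^{2+2/\gamma}\le Cr_j$. Hence $m_j\to0$.

*Step 5: the gaps.* Fix $\ell>0$. For large $j$ we have $w\le\ell/2$ on $S_{j-1}$ and $S_j$, the two shells adjacent to $G_j$. So $\phi=(w-\ell)_+\mathbf 1_{G_j}$ is the product of $(w-\ell)_+$ and a Lipschitz cutoff, and it belongs to $X(\Omega)$.

Let $D=J(\delta v)-J(\delta u)$. Then $\iint D\,\delta\phi\,d\nu=0$, and $D\,\delta\phi\ge0$ on $G_j\times G_j$. Therefore
$$\int_{G_j}\phi(x)\int_{G_j^c}D\,K(x-y)\,dy\,dx\le0 .$$
Suppose $\phi(x)>0$. For $y\in S_{j-1}\cup S_j$ we have $\delta w\ge\ell/2$, so $D\ge c\ell^{p-1}$. These shells contain a ball of radius $r_j^2$ within distance $4r_j^2$ of $x$. For all other $y\notin G_j$ we have $|x-y|\ge r_j/4$ and $D\ge-C$. The inner integral is thus at least
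$$c\ell^{p-1}r_j^{-2sp}-Cr_j^{-sp},$$
which is positive for large $j$. Hence $\phi=0$, that is, $w\le\ell$ on $G_j$ for all large $j$.

So $w$ extends continuously by $0$ to the axis. In particular $u(0)=v(0)$. ∎

## 5. Symmetry: proof of Theorem 3

Throughout this section the hypotheses of Theorem 3 hold. Put
$$q=1+\beta,\qquad M=\|u\|_\infty,\qquad \Delta_t(x)=u(x)-u(x-te_1),\qquad \mathcal E(u)=\frac1{2p}\iint|\delta u|^pd\nu .$$

### 5.1. A translation estimate up to the boundary

**Lemma 7.** *There is an exponent $r$, with $r=1$ if $q=1$ and $1<r<q$ otherwise, such that for every $\lambda<0$*
$$\int_{\Sigma_\lambda}|\Delta_t|^r\le C_\lambda t\qquad(0<t\le1).$$

*Proof.* Let $m=\max\{p,q\}$ in case (a), and $m=2$ in case (b). Put
$$V=u(\cdot+te_1),\qquad \varphi=\varphi_t=(u-V)_+,\qquad N(t,\mu)=\|\varphi_t\|_{L^m(\Sigma_\mu)}.$$
Call $\theta\in[0,1]$ *admissible* if $N(t,\mu)=O(t^\theta)$ as $t\to0$ for every $\mu<0$. Clearly $0$ is admissible. Steps 1–3 show that some $\theta>1/q$ is admissible if $q>1$, and that $\theta=1$ is admissible if $q=1$.

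*Step 1: an energy inequality.* Fix $\mu<0$, and let $0<4t\le\rho\le|\mu|/8$. Let $\zeta(x_1)$ be a Lipschitz cutoff equal to $1$ on $\Sigma_{\mu/2}$ and to $0$ outside $\Sigma_{\mu/4}$.

The function $\phi=\varphi\zeta^P$ vanishes outside $\Omega\cap\Sigma_{\mu/4}$. By Steiner symmetry, both $\phi$ and $\phi(\cdot-te_1)$ lie in $X(\Omega)$. With $D=J(\delta u)-J(\delta V)$, the equation gives
$$\tfrac12\iint D\,\delta\phi\,d\nu=\int(f(u)-f(V))\phi\le L\int\varphi^q\zeta^P.\tag{5.1}$$

Split $K=K_0+K_1$, where $K_1=\min\{K,\rho^{-n-sp}\}$. Then $K_0$ vanishes outside $B_\rho$, $K_0\ge K/2$ on $B_{\rho/2}$, and $\|\nabla K_1\|_{L^1}\le C\rho^{-1-sp}$.

Let $\Gamma(x,h)=\int J(h-u(y))K_1(x-y)\,dy$. The contribution of $K_1$ to the left side of (5.1) is
$$\int\phi\,\big[\Gamma(x,u)-\Gamma(x+te_1,V)\big]dx\ge\int\phi\,\big[\Gamma(x,u)-\Gamma(x,V)\big]dx-Ct\rho^{-1-sp}\int\phi .$$
Where $\phi(x)>0$, the integrand defining $\Gamma(x,u)-\Gamma(x,V)$ is nonnegative. If $p>2$ and $y\notin\Omega$, it is at least $u(x)^{p-2}\varphi(x)K_1(x-y)$.

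To the contribution of $K_0$ we apply Lemma 4 with $W=u$. If $p>2$ and $y\notin\Omega$, then $u(y)=\varphi(y)=0$, so (2.3) gives $D\,\delta\varphi\ge c\,u(x)^{p-2}\varphi(x)^2$. Altogether,
$$\mathcal Q+\mathcal H\le C\int\varphi^q\zeta^P+C\int_{\Sigma_{\mu/8}}\Big(t\rho^{-1-sp}\varphi+\rho^{p-sp}\varphi^p+\mathbf 1_{p>2}\,g_\rho\varphi^2\Big),\tag{5.2}$$
with $C$ independent of $t$ and $\rho$. Here
$$\mathcal Q=\iint_ZD\,\delta\varphi\,d\nu,\qquad Z=\{(x,y)\in\Sigma_{\mu/2}\times\Sigma_{\mu/2}:|x-y|<\rho/2\},$$
$$\mathcal H=\mathbf 1_{p>2}\int_\Omega u^{p-2}\varphi^2\zeta^P\int_{\Omega^c}K(x-y)\,dy\,dx,\qquad g_\rho(x)=\int_{B_\rho(x)}|\delta u|^{p-2}|x-y|^2K(x-y)\,dy .$$
For $p>2$, Hölder's inequality gives $\|g_\rho\|_{L^{p/(p-2)}}\le C$.

*Step 2: case (a).* Put $\sigma=sp/m$. Hypothesis (a) says exactly that
$$\gamma:=\sigma+\frac1P-\frac1q>0 .$$
Let $\theta\le1/q$ be admissible. We claim that, for small $t$ and a suitable $\rho$,
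$$t^\sigma\mathcal Q^{1/P}\le Ct^{\theta+\gamma/2}.\tag{5.3}$$

- If $p\ge q$, take $\rho=|\mu|/8$. Then (5.2) gives $\mathcal Q\le Ct^{q\theta}$, and $\sigma+q\theta/P\ge\theta+\gamma$.
- If $p<q$, then $P=2$ and $sp/2\le\sigma$. Take $\rho=t^{1/2}$. Then (5.2) gives $\mathcal Q\le C(t^{q\theta}+t^{\theta+1/2-\sigma})$. The first term is handled as before. For the second, $\sigma+\frac12(\theta+\frac12-\sigma)\ge\theta+\gamma/2$.

This proves (5.3).

Next, $\iint_Z|\delta\varphi|^md\nu\le C\mathcal Q^{m/P}$. If $m=P$, this is (2.3). Otherwise $p\le m<2$, and with $\Lambda=|\delta u|+|\delta V|$, (2.3) and Hölder's inequality give
$$\iint_Z|\delta\varphi|^md\nu\le C\mathcal Q^{m/2}\Big(\iint\Lambda^{(2-p)m/(2-m)}d\nu\Big)^{1-m/2}.$$
The last integral is bounded, because its exponent is at least $p$ and $u\in W^{s,p}\cap L^\infty$.

Compare $\varphi(x)$ and $\varphi(x+te_1)$ with $\varphi(y)$, and average over $y\in B_t(x)$. Using (5.3), we obtain
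$$\|\varphi_t-\varphi_t(\cdot+te_1)\|_{L^m(\Sigma_\mu)}\le Ct^\sigma\Big(\iint_Z|\delta\varphi|^md\nu\Big)^{1/m}\le Ct^{\theta+\gamma/2}.$$
By definition, $\varphi_{2t}(x)\ge2\min\{\varphi_t(x),\varphi_t(x+te_1)\}$. Hence $\varphi_t\le\frac12\varphi_{2t}+|\varphi_t-\varphi_t(\cdot+te_1)|$, and for small $t$
$$\frac{N(t,\mu)}t\le\frac{N(2t,\mu)}{2t}+Ct^{\theta+\gamma/2-1}.$$
Summing over dyadic scales shows that $\min\{1,\theta+\gamma/4\}$ is admissible. Finitely many repetitions give the required exponent.

*Step 3: case (b).* We may assume $\alpha\le1$. Let $d=\operatorname{dist}(\cdot,\Omega^c)$. Since $\Omega$ is Lipschitz, $\int_{\Omega^c}K(x-y)\,dy\ge cd(x)^{-sp}$. Hence
$$\mathcal H\ge c\int_\Omega d^{-2s}\varphi^2\zeta^P .$$
Half of this absorbs the part of $C\int\varphi^2\zeta^P$ in (5.2) over $\{d<d_0\}$, for a small fixed $d_0$. On $\{d\ge d_0\}\cap\operatorname{supp}\zeta$ we have $\varphi\le Ct^\alpha$. Finally, $u\in C^s(\mathbb R^n)$ gives $g_\rho\le C\rho^{2-2s}$. With $N'=N(t,\mu/8)$, we obtain
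$$N(t,\mu)^2\le C\big(t^{2\alpha}+t\rho^{-1-sp}N'+\rho^{2-2s}N'^2\big).$$
Take $\rho=t^\epsilon$ with $\epsilon=\frac1{4(1+sp)}$. If $\theta\le\frac12$ is admissible, then so is $\min\{\alpha,\ \theta+\frac18,\ \theta+\epsilon(1-s)\}$. Finitely many repetitions give an admissible $\theta>\frac12$.

*Step 4: from one sign to both.* The negative part of $\Delta_t$ is $(\Delta_t)_-=\varphi_t(\cdot-te_1)$. If $q=1$, then
$$\int_{\Sigma_\lambda}|\Delta_t|=\int_{\{\lambda-t<x_1<\lambda\}}u+2\int_{\Sigma_\lambda}(\Delta_t)_-\le Ct .$$

If $q>1$, choose $r\in(1/\theta,q)$. For real $a,b$,
$$(|a|^r+|b|^r)^{1/r}\le|a+b|+2a_-+2b_- .$$
Apply this with $a=\Delta_t(x)$ and $b=\Delta_t(x-te_1)$, so that $a+b=\Delta_{2t}(x)$. Take norms in $L^r(\Sigma_{\lambda+2t})$. For $Y(t)=t^{-1/r}\|\Delta_t\|_{L^r(\Sigma_{\lambda+t})}$ and $t\le|\lambda|/4$, this gives
$$Y(t)\le Y(2t)+Ct^{\theta-1/r}.$$
Since $\theta>1/r$, summing over dyadic scales shows that $Y$ is bounded. ∎

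### 5.2. A one-sided continuous symmetrization

**Lemma 8.** *Fix $\lambda<0$. There are functions $u^t\in X(\Omega)$, $t>0$, equimeasurable with $u$, with the following properties.*

*(i) For $r\ge1$, $\displaystyle\int|u^t-u|^r\le Ct+C\sup_{0<\tau\le t}\int_{\Sigma_\lambda}|\Delta_\tau|^r$.*

*(ii) If $u-u_\lambda$ takes both signs on subsets of $\Sigma_\lambda$ of positive measure, then $\mathcal E(u^t)\le\mathcal E(u)-c_1t$ for some $c_1>0$ and all small $t$.*

*Proof. Step 1: the flow.* Let $E\subset\mathbb R$ be a finite union of compact intervals. Move each component whose centre is less than $\lambda$ to the right at unit speed. Keep the other components at rest, and merge components when they touch. The velocities change only finitely often. Call the result $E^t$. Then $|E^t|=|E|$.

The flow preserves inclusion. Indeed, consider components $I\subset I'$ of two nested sets. If their right endpoints coincide and $I$ moves, then $I'$ moves, since its centre is no larger. If their left endpoints coincide and $I'$ moves, then $I$ moves. So $I$ cannot leave $I'$. Comparison with $E\cap E'$ now gives, for any two such sets,
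$$|E^t\setminus E'^t|\le|E\setminus E'|.\tag{5.4}$$

A *step function* will mean a nonnegative finite linear combination of indicators of bounded axis-parallel boxes. For a step function $U$, define $U^t$ by applying the flow to each set $\{U(\cdot,x')>h\}$, $h>0$, ignoring null sets. For $r>1$,
$$\int(U-g)_+^r=r(r-1)\iint_{0<h'<h}(h-h')^{r-2}\,|\{U>h\}\setminus\{g>h'\}|\,dh'\,dh .$$
With (5.4), this shows that $\|U^t-g^t\|_r\le\|U-g\|_r$ for step functions $U,g$. For $r=1$ the same follows from the usual layer-cake formula.

Approximate $u$ in $L^1$ by step functions $U_k$ with $0\le U_k\le M\mathbf 1_\Omega$, and put $u^t=\lim_k U_k^t$. This function is equimeasurable with $u$. It vanishes outside $\Omega$, because the sections of $\Omega$ are intervals centred at $0>\lambda$ and so are at rest.

*Step 2: proof of (i).* Both sides of (i) pass to the limit in this approximation, so we may assume that $u$ is a step function.

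At any time, at most one moving component of a level set has an endpoint in $(\lambda,\infty)$, and this is its right endpoint. Hence $|(E^t\triangle E)\cap(\lambda,\infty)|\le t$. Integrating over levels and lines gives $\int_{\Sigma_\lambda^c}|u^t-u|^r\le Ct$.

Let $g=u$ outside $\Sigma_\lambda$. On each cell $\lambda-(k+1)t<x_1<\lambda-kt$, $k\ge0$, let $g$ be the average of $u$ in $x_1$ over that cell. By Jensen's inequality,
$$\|u-g\|_r^r+\|g-g(\cdot-te_1)\|^r_{L^r(\Sigma_\lambda)}\le C\sup_{0<\tau\le t}\int_{\Sigma_\lambda}|\Delta_\tau|^r .$$
Intervals move to the right by at most $t$. So $g^t(x)$ lies between the minimum and maximum of $g$ on the segment $[x-te_1,x]$. It follows that $|g^t-g|\le|g-g(\cdot-te_1)|$ a.e. in $\Sigma_\lambda$. Now write
$$u^t-u=(u^t-g^t)+(g^t-g)+(g-u)$$
and use the $L^r$ contraction. This proves (i). In particular $u^t\to u$ in $L^1$ as $t\to0$.

*Step 3: the energy.* For $0<\eta\le1$ let $K_\eta(z)=(\eta+|z|^2)^{-(n+sp)/2}$, and let $\mathcal E_\eta$ be the energy with this kernel. There is $c>0$, independent of $\eta$, such that
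$$-\partial_1K_\eta(z)\ge cz_1\qquad\text{for }z_1\ge0,\ |z|\le\operatorname{diam}\Omega .$$
The double layer-cake identity (compare [AL])
$$|a-b|^p=a^p+b^p-p(p-1)\int_0^a\!\!\int_0^b|h-h'|^{p-2}dh'\,dh\qquad(a,b\ge0)$$
gives, for a step function $U\le M\mathbf 1_\Omega$,
$$\mathcal E_\eta(U)=\frac{\|K_\eta\|_1\|U\|_p^p}p-\frac{p-1}2\int_0^M\!\!\int_0^M|h-h'|^{p-2}\int_{\{U>h\}}\int_{\{U>h'\}}K_\eta(x-y)\,dy\,dx\,dh'\,dh.\tag{5.5}$$
The first term is constant along the flow.

Fix $h,h',x',y'$, and put $k(z)=K_\eta(z,x'-y')$. Let $E,E'$ be the two corresponding one-dimensional level sets at some time. Take components $I\subset E$ and $I'\subset E'$ whose centres are at distance $d$. Their interaction is
$$\Phi(d)=\int_I\int_{I'}k(x_1-y_1)\,dy_1\,dx_1=\int k(z)\chi(z-d)\,dz .$$
Here $\chi$ is the convolution of the indicators of the centred copies of $I$ and $I'$. It is even and nonincreasing in $|z|$. Therefore
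$$-\Phi'(d)=\int_0^\infty-k'(z)\big[\chi(z-d)-\chi(z+d)\big]dz\ge c\int_{\mathbb R}z\chi(z-d)\,dz=c\,d\,|I||I'| .$$

The distance $d$ is constant unless exactly one of the two intervals moves, and then it decreases at unit speed. So no interaction decreases. If $I$ moves and $I'$ rests, then $d|I'|\ge\int_{I'}(y_1-\lambda)\,dy_1$. The total interaction of $E$ and $E'$ thus increases at a rate at least
$$c\Big(\sum_{I\text{ moving}}|I|\Big)\Big(\sum_{I'\text{ resting}}\int_{I'}(y_1-\lambda)\,dy_1\Big)\ge c\,\big|(E\setminus E^\lambda)\cap(-\infty,\lambda)\big|\int_{E'\setminus E'^\lambda}(y_1-\lambda)_+\,dy_1 ,$$
where the superscript $\lambda$ denotes reflection about $\lambda$.

To check the last inequality, note that a resting interval contains the reflection of each of its points to the left of $\lambda$. A moving interval contains the reflection of each of its points to the right of $\lambda$. Finally, $y_1-\lambda$ integrates to zero over $I'\cap I'^\lambda$.

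Inserting this bound in (5.5) gives
$$\mathcal E_\eta(U^t)\le\mathcal E_\eta(U)-c\int_0^t\mathcal D(U^\tau)\,d\tau,\tag{5.6}$$
where
$$\mathcal D(U)=\int_{\Sigma_\lambda}\int_{\Sigma_\lambda^c}(y_1-\lambda)\iint_{\substack{U_\lambda(x)<h<U(x)\\ U_\lambda(y)<h'<U(y)}}|h-h'|^{p-2}\,dh\,dh'\,dy\,dx .$$
By dominated convergence, $\mathcal E_\eta$ and $\mathcal D$ are bounded and $L^1$-continuous on $\{0\le U\le M\mathbf 1_\Omega\}$. Hence (5.6) holds for $u$. Letting $\eta\downarrow0$ gives (5.6) with $\mathcal E$ in place of $\mathcal E_\eta$. In particular $u^t\in X(\Omega)$.

The hypothesis of (ii) says exactly that $\mathcal D(u)>0$. Since $\mathcal D(u^\tau)\to\mathcal D(u)$ as $\tau\to0$, (ii) follows. ∎

### 5.3. Conclusion

*Step 1: for $\lambda\ne0$, the function $u-u_\lambda$ does not change sign in $\Sigma_\lambda$.* The hypotheses are invariant under $x_1\mapsto-x_1$, so we may assume $\lambda<0$. Suppose that $u-u_\lambda$ changes sign, and put $\psi=u^t-u\in X(\Omega)$. Lemmas 7 and 8 give $\int|\psi|^r\le Ct$.

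By (2.2) and boundedness,
$$\mathcal E(u^t)-\mathcal E(u)\ge\langle Au,\psi\rangle+c\iint|\delta\psi|^Pd\nu .$$
Let $F(a)=\int_0^af$. Equimeasurability gives $\int F(u^t)=\int F(u)$. Using the equation and Lemma 8(ii), we get
$$c_1t+c\iint|\delta\psi|^Pd\nu\le\int\big[F(u+\psi)-F(u)-f(u)\psi\big].\tag{5.7}$$

Let $a,a+\xi\in[0,M]$. If $q>1$, then $F(a+\xi)-F(a)-f(a)\xi\le L|\xi|^q$, and $q>r$. If $q=r=1$, the same expression is $o(|\xi|)$ uniformly in $a$, because $f$ is uniformly continuous on $[0,M]$. In both cases, for every $\epsilon>0$, it is at most $\epsilon|\xi|^r+C_\epsilon|\xi|^{\kappa P}$.

By the Sobolev inequality, the right side of (5.7) is therefore at most
$$C\epsilon t+C_\epsilon\|\psi\|_{\kappa P}^{(\kappa-1)P}\iint|\delta\psi|^Pd\nu .$$
Fix $\epsilon$ with $C\epsilon<c_1$. Since $\|\psi\|_{\kappa P}\to0$ as $t\to0$, the last term is absorbed by the left side of (5.7) for small $t$. This is a contradiction.

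*Step 2: symmetry about some plane.* Let $\lambda_0=\int x_1u\big/\int u$. For every $\lambda$,
$$\int_{\Sigma_\lambda}(\lambda-x_1)(u_\lambda-u)\,dx=(\lambda_0-\lambda)\int u .$$
By Step 1 and $L^1$-continuity in $\lambda$, we have $u_\lambda\ge u$ in $\Sigma_\lambda$ for $\lambda\le\lambda_0$. The reverse inequality holds for $\lambda\ge\lambda_0$. Moreover, $u_\lambda\equiv u$ exactly when $\lambda=\lambda_0$.

*Step 3: strictness and the position of the plane.* Apply Corollary 6 for every $\lambda<\lambda_0$, and its mirror image for every $\lambda>\lambda_0$. It follows that $u$ is strictly increasing in $x_1$ on $\Omega\cap\{x_1\le\lambda_0\}$ and strictly decreasing in $x_1$ on $\Omega\cap\{x_1\ge\lambda_0\}$.

Since $\Omega$ is open and $u\ge0$, this forces $u>0$ in $\Omega$. Thus $\Omega=\{u>0\}$ up to a null set, and $\Omega$ is symmetric about $\{x_1=\lambda_0\}$ up to a null set. Its barycentre lies on $\{x_1=0\}$, so $\lambda_0=0$. This proves Theorem 3. ∎

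## References

[AL] F. J. Almgren, E. H. Lieb, *Symmetric decreasing rearrangement is sometimes continuous*, J. Amer. Math. Soc. 2 (1989).

[BL] L. Brasco, E. Lindgren, *Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case*, Adv. Math. 304 (2017).

[BLS] L. Brasco, E. Lindgren, A. Schikorra, *Higher Hölder regularity for the fractional $p$-Laplacian in the superquadratic case*, Adv. Math. 338 (2018); arXiv:1711.09835.

[Br] F. Brock, *Continuous rearrangement and symmetry of solutions of elliptic problems*, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).

[BRS] A. Biswas, S. Roy, A. Sen, *Strong comparison principle and symmetry results for the fractional $p$-Laplacian*, arXiv:2606.08559.

[CHVY] J. A. Carrillo, S. Hittmeir, B. Volzone, Y. Yao, *Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics*, Invent. Math. 218 (2019).

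[CL] W. Chen, C. Li, *Maximum principles for the fractional $p$-Laplacian and symmetry of solutions*, Adv. Math. 335 (2018).

[DKP] A. Di Castro, T. Kuusi, G. Palatucci, *Nonlocal Harnack inequalities*, J. Funct. Anal. 267 (2014).

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012).

[DV] M. G. Delgadino, M. Vaughan, *Continuous symmetrizations and uniqueness of solutions to nonlocal equations*, arXiv:2310.13221.

[GL] P. Garain, E. Lindgren, *Higher Hölder regularity for the fractional $p$-Laplace equation in the subquadratic case*, Math. Ann. (2024); arXiv:2310.03600.

[IMP] A. Iannizzotto, S. Mosconi, N. S. Papageorgiou, *On the logistic equation for the fractional $p$-Laplacian*, Math. Nachr. 296 (2023); arXiv:2101.05535.

[IMS] A. Iannizzotto, S. Mosconi, M. Squassina, *Global Hölder regularity for the fractional $p$-Laplacian*, Rev. Mat. Iberoam. 32 (2016).

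[J] S. Jarohs, *Strong comparison principle for the fractional $p$-Laplacian and applications to starshaped rings*, Adv. Nonlinear Stud. 18 (2018); arXiv:1706.01234.

[JW] S. Jarohs, T. Weth, *Symmetry via antisymmetric maximum principles in nonlocal problems of variable order*, Ann. Mat. Pura Appl. 195 (2016).

[LW] J. Li, Z. Wang, *Strong comparison principles for the homogeneous fractional $p$-Laplace equation and applications*, arXiv:2612.16154.

[XY] M. Xu, H. Yang, *The direct moving plane method for weak solutions of the fractional $p$-Laplacian*, arXiv:2609.02225.

[YZ] D. Ye, W. Zhang, *Comparison principles and symmetry for subquadratic fractional $p$-Laplacian equations*, arXiv:2609.02626.
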